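\documentclass[amsmath,amssymb,twocolumn]{revtex4}
\usepackage{braket,centernot,hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\ev}[2]{\langle #2|#1|#2\rangle}

\begin{document}

\title{Two definitions of maximal $\psi$-epistemicity: direct inequivalence and optimal overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maximal $\psi$-epistemicity has two definitions, 1M$\psi$E and 2M$\psi$E, based on two measures of the overlap between epistemic states. Pan argued indirectly that they are inequivalent and asked for a direct proof. We give one, and then determine how much overlap of each kind quantum theory permits. In Theorem-1, we show that for a qubit neither definition implies the other, and that 2M$\psi$E implies Kochen-Specker non-contextuality. In Theorem-2, we show that in every dimension $d\geq3$ the largest overlap which a model can give to all pairs of fidelity at least $x$ is $[\Theta(1)\,x/(1+d(1-x))]^{d-1}$. This settles Branciard's question about the qutrit. In Theorem-3, we find the exact constants for large $d$. They differ for the two definitions, so the two optimal overlaps are exponentially far apart. In Theorem-4, we show that the unavoidable difference between quantum and epistemic overlap is $1-(2+o(1))\sqrt{\ln d}/d$. The last three theorems improve the known upper bounds and match them with explicit models.
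\end{abstract}
\maketitle

Non-orthogonal quantum states cannot be told apart with certainty. If a quantum state only encodes knowledge of an underlying reality, this has a simple explanation: different preparations sometimes produce the same real state. The framework of ontological models \cite{harrigan,spek05} allows one to ask how much of this explanation is compatible with quantum theory.

Let us first recall the framework. A preparation of a pure state $\psi\in\mathbb C^d$ produces a probability distribution $\mu_\psi$, the epistemic state, on a space $\Lambda$ of ontic states. A measurement $\{E_k\}$ is represented by response functions $\xi(k|\lambda)\geq0$ which sum to one and satisfy $\int\xi(k|\lambda)\mu_\psi(\lambda)d\lambda=\ev{E_k}{\psi}$. A \emph{model} does this for all POVMs with finitely many outcomes. A \emph{basis model} need only do it for orthonormal bases. If a state has several preparations, we fix any one of them. No regularity of $\psi\mapsto\mu_\psi$ is assumed. Whenever finitely many states are in play, we take densities with respect to a common measure and write $\Lambda_\phi=\{\lambda:\mu_\phi(\lambda)>0\}$.

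Two states with fidelity $x=|\ip\psi\phi|^2$ have trace distance $D(\psi,\phi)=\sqrt{1-x}$. The two epistemic overlaps in use, and their quantum counterparts, are
\begin{align}
L_1(\psi,\phi)&=\int_{\Lambda_\phi}\mu_\psi\,d\lambda, & Q_1(x)&=x,\nonumber\\
L_2(\psi,\phi)&=\int\min\{\mu_\psi,\mu_\phi\}d\lambda, & Q_2(x)&=1-\sqrt{1-x}.\nonumber
\end{align}
One always has $L_2\leq L_1$ and $L_i\leq Q_i$ \cite{maroney,barrett}. Following Pan \cite{pan}, we say that a model is 1M$\psi$E if $L_1=Q_1$ for all pairs, and 2M$\psi$E if $L_2=Q_2$ for all pairs. The Kochen-Specker (KS) basis model of a qubit \cite{ks} has both properties, while neither is possible for $d\geq3$ \cite{maroney,lm,barrett}.

Leifer and Maroney \cite{lm} showed that mixed-state preparation non-contextuality implies 1M$\psi$E, and that 1M$\psi$E implies KS non-contextuality. Pan \cite{pan} observed that 2M$\psi$E implies pure-state preparation non-contextuality. Since the two kinds of preparation non-contextuality cannot hold together, he concluded that the two definitions are inequivalent. This inference has a gap, because the mixed-state assumption is already untenable by itself. Indeed, it implies the pure-state assumption (mix two preparations of $\psi$ with the same third preparation), so Spekkens' theorem \cite{spek05} rules it out. Pan left open a direct proof of inequivalence, and also whether 2M$\psi$E models are deterministic.

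For $d\geq3$, the two definitions have to be compared through the overlaps that remain attainable. For $0<x<1$, let
\begin{equation}
W_i(d,x)=\sup_{\rm models}\ \inf_{|\ip\psi\phi|^2\geq x}L_i(\psi,\phi).
\end{equation}
Non-zero overlaps are possible in every dimension \cite{lewis,aaronson}, but they must be small \cite{barrett,leifer,bran,allen}. For small $x$, Branciard's argument \cite{bran} gives $W_2=O(x^{d-2})$. Thus $L_2/Q_2$ must be arbitrarily small for some pairs when $d\geq4$, and he asked whether this holds for $d=3$. For large $x$, the strongest results we know are those of Saha, Ray, Manna and Leifer \cite{srml}. They prove $W_2\leq e^{-\Omega(d)}$ at fixed $x$, and show that the overlap must tend to zero for some pairs at distance $O(\sqrt{\ln d/d})$. They also construct a model with constant overlap up to distance $1/(4\pi d^{3/2})$, and ask for the optimal rate at which $Q_2-L_2$ can approach one.

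In this paper we prove four theorems. The first answers Pan's two questions. The second determines $W_1$ and $W_2$ for all $d\geq3$ and all $x$, up to a universal constant in the base of the power. The correct decay turns out to be $x^{d-1}$ at small $x$ and $e^{-d\ln d+O(d)}$ at large $d$. The third finds the constants in the base as $d\to\infty$, and they separate the two definitions. The fourth shows that the overlap of nearby states is lost at distance of order $1/d$, and gives the optimal rate with its constant.

\section{1M$\psi$E $\centernot\iff$ 2M$\psi$E}

We label qubit states by Bloch vectors and write $s_+=\max\{s,0\}$. In the KS model the ontic state is a unit vector $\mathbf v$, the state $\mathbf r$ has density $(\mathbf r\cdot\mathbf v)_+/\pi$, and the outcome $\mathbf n$ occurs when $\mathbf n\cdot\mathbf v>0$. A basis model is KS non-contextual if the response function of each projector is $\{0,1\}$-valued and independent of the measurement procedure, almost surely for every preparation.\\

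\textbf{Theorem-1:} \textit{For basis models of a qubit, neither of 1M$\psi$E and 2M$\psi$E implies the other, even under pure-state preparation non-contextuality. Every 2M$\psi$E basis model is KS non-contextual.}\\

Both counterexamples add a variable to the KS model which measurements ignore. The marginal of $\mathbf v$ is unchanged, so the Born rule holds. Each assigns a single distribution to each pure state.

First add $u\in(0,1)$, and let $\mu_{\mathbf r}(\mathbf v,u)$ be $1/\pi$ if $\mathbf r\cdot\mathbf v>u$ and zero otherwise. Integration over $u$ gives
\begin{equation}
L_1=L_2=\frac1\pi\int\min\{(\mathbf r\cdot\mathbf v)_+,(\mathbf s\cdot\mathbf v)_+\}\,d\mathbf v=Q_2,
\end{equation}
where the last step uses that the KS model is 2M$\psi$E. Since $Q_2<Q_1$ for $0<x<1$, this model is 2M$\psi$E but not 1M$\psi$E.

Next add a sign instead, with $\mu_{\mathbf r}(\mathbf v,\pm)=(2\pm r_z)(\mathbf r\cdot\mathbf v)_+/4\pi$. Each support consists of two copies of the KS hemisphere, so this model is 1M$\psi$E. Summing $\min\{\mu_{\mathbf r},\mu_{\mathbf s}\}$ over the sign gives at most the minimum of the two KS densities. If $r_z\neq s_z$ and $\mathbf s\neq-\mathbf r$, it gives strictly less for $\mathbf v$ near the direction of $\mathbf r+\mathbf s$. Hence this model is not 2M$\psi$E.

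Finally, take any 2M$\psi$E basis model. The total variation distance between $\mu_{\mathbf r}$ and $\mu_{\mathbf s}$ is then $|\mathbf r-\mathbf s|/2$. Let $\xi$ and $\xi'$ represent the outcome $\mathbf n$ in two procedures, and let $\bar{\mathbf r}$ be the mirror image of $\mathbf r$ in the plane orthogonal to $\mathbf n$. For $\mathbf n\cdot\mathbf r>0$, the Born rule gives $\int\xi(\mu_{\mathbf r}-\mu_{\bar{\mathbf r}})d\lambda=|\mathbf r-\bar{\mathbf r}|/2$, which is the largest possible value. Therefore $\xi=1$ almost everywhere on $\{\mu_{\mathbf r}>\mu_{\bar{\mathbf r}}\}$ and $\xi=0$ almost everywhere on $\{\mu_{\mathbf r}<\mu_{\bar{\mathbf r}}\}$. The same holds for $\xi'$.

Let $g$ be the indicator function of $\{\xi+\xi'>0\}$, and put $\kappa(\mathbf r)=\int(g-\xi)\mu_{\mathbf r}d\lambda$. Since $g=\xi$ where the two densities differ, $\kappa(\bar{\mathbf r})=\kappa(\mathbf r)$. For $\mathbf r,\mathbf s$ in the open hemisphere around $\mathbf n$, and $c=\mathbf n\cdot(\mathbf r+\mathbf s)$, we obtain
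\begin{align}
\frac c2+\kappa(\mathbf r)-\kappa(\mathbf s)&=\int g(\mu_{\mathbf r}-\mu_{\bar{\mathbf s}})d\lambda\leq\frac{|\mathbf r-\bar{\mathbf s}|}2\nonumber\\
&\leq\frac12\sqrt{c^2+|\mathbf r-\mathbf s|^2}.
\end{align}
Exchanging $\mathbf r$ and $\mathbf s$ gives $|\kappa(\mathbf r)-\kappa(\mathbf s)|\leq|\mathbf r-\mathbf s|^2/4c$. So $\kappa$ has zero derivative on the hemisphere, where it equals $\kappa(\mathbf n)=0$. By symmetry and continuity, $\kappa$ vanishes everywhere. As $g\geq\xi$, we have $\xi=g$ almost surely for every preparation, and likewise $\xi'=g$. This proves Theorem-1.

\section{Common ontic state $\Rightarrow$ common ellipsoid}

We now prepare the tools for $d\geq3$. A measurement \emph{excludes} a finite set of states if each outcome has probability zero for some member of the set. The supports of these states then have a null intersection, since every response function vanishes almost everywhere on it. So, for a finite list $F$ of states and almost every $\lambda$, the set
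\begin{equation}
T_\lambda=\{\phi\in F:\lambda\in\Lambda_\phi\}
\end{equation}
is not excluded by any measurement that the model reproduces. This is also the starting point of Refs.~\cite{barrett,bran,allen,srml}. Those works choose $F$ so that $T_\lambda$ has few members. We instead bound the volume that $T_\lambda$ can occupy.

A \emph{certificate} for a non-empty set $T$ is a Hermitian $Y$ such that $\Tr Y>0$ and $\ev Yw<0$ for every $w\neq0$ orthogonal to a member of $T$. It is enough to find $Y$ with $\ev Yw\leq0$, since one can subtract a small multiple of the identity. Part (a) below is a form of the known duality for state exclusion \cite{bjop}.\\

\textbf{Lemma-1:} \textit{(a) A non-empty finite set that no POVM excludes has a certificate. (b) If $d\geq6$, a set of $d$ linearly independent states that no orthonormal basis excludes has a certificate.}\\

For (a), consider the projectors $\ket w\bra w$ with $w$ orthogonal to some member. They form a compact set of unit-trace operators, so they generate a closed convex cone. By assumption the identity is outside this cone, and a separating hyperplane gives $Y$.

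For (b), let $X$ be the invertible matrix whose columns are the states. Choose the orthonormal basis that minimizes $\sum_i|X_{ii}|^2$. The minimum is positive. Put $a_i=X_{ii}$ and $Y=X\,{\rm diag}(\bar a)$, so that $\Tr Y>0$. For anti-Hermitian $A$, let $\ell(A)\in\mathbb C^d$ be the diagonal of $AX$, and let $H(A)=-\Tr(A^2Y)$. Replacing $X$ by $e^{sA}X$ changes the sum by
\begin{equation}
2s\re\Tr(AY)+s^2\big(\|\ell(A)\|^2-H(A)\big)+O(s^3).
\end{equation}
The linear term vanishes for all $A$. Hence $Y$ is Hermitian, and $\ell$ maps into the real hyperplane $\re\ip a\ell=0$, which has dimension $2d-1$. The quadratic term gives $H(A)\leq\|\ell(A)\|^2$.

Let $\eta_1\geq\dots\geq\eta_d$ be the eigenvalues of $Y$. In its eigenbasis, $H(A)=\frac12\sum_{j,k}(\eta_j+\eta_k)|A_{jk}|^2$. So $H$ is positive definite on a real subspace $\mathcal A$ whose dimension $p$ is the number of ordered pairs $(j,k)$ with $\eta_j+\eta_k>0$. The map $\ell$ is injective on $\mathcal A$, so $p\leq2d-1$.

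Counting these pairs is an elementary variant of the Manickam-Mikl\'os-Singhi problem \cite{mms}. As $\Tr Y>0$, some $i\leq(d+1)/2$ has $\eta_i+\eta_{d+1-i}>0$. Every pair with one index at most $i$ and the other at most $d+1-i$ then counts, so $p\geq i(2d+2-3i)$. This concave function equals $4d-8$ at $i=2$ and $(d+1)^2/4$ at $i=(d+1)/2$. Both values are at least $2d$ when $d\geq6$. Therefore $i=1$ and $p=2d-1$. It follows that $\ell(\mathcal A)$ is the whole hyperplane. Also $\eta_2\leq0$, since otherwise $(2,2)$ would be a further pair.

We claim that $Z=\{i:a_i=0\}$ is empty. The columns of $Y$ indexed by $Z$ vanish, and hence so do its rows. This gives $X_{lj}=0$ for $l\in Z$ and $j\notin Z$. For distinct $j,l\in Z$, take $A=\ket j\bra l-\ket l\bra j$, and choose $A'\in\mathcal A$ with $\ell(A+A')=0$. Since $AY=YA=0$, we have $H(A')=H(A+A')\leq0$. Thus $A'=0$ and $X_{lj}=\ell(A)_j=0$. Every row of $X$ indexed by $Z$ therefore vanishes, and invertibility proves the claim.

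The $i$-th state is now proportional to $Y\ket i$, and $\ev Yi=|a_i|^2>0$. If $w$ were orthogonal to this state with $\ev Yw>0$, then $Y$ would be positive definite on the plane spanned by $w$ and $\ket i$. This contradicts $\eta_2\leq0$, and Lemma-1 follows.\\

\textbf{Lemma-2:} \textit{Let $Y$ be a certificate for $T$.}

\textit{(a) After rescaling, $Y$ has eigenvalues $1,-\gamma_1,\dots,-\gamma_{d-1}$ with $\gamma_1\geq\dots\geq\gamma_{d-1}>0$ and $\sum_j\gamma_j<1$. In its eigenbasis,}
\begin{equation}\label{SY}
T\subseteq S_Y:=\Big\{\phi:\sum_{j\geq1}|\phi_j|^2/\gamma_j\leq|\phi_0|^2\Big\}.
\end{equation}

\textit{(b) For each $\psi\in T$ there are orthonormal vectors $v_1,\dots,v_{d-2}\perp\psi$ and numbers $\omega_j>0$ with $\sum_j\omega_j<1$, such that every $\phi\in T$ satisfies}
\begin{equation}\label{ell}
\sum_j|\ip{v_j}\phi|^2/\omega_j\leq|\ip\psi\phi|^2.
\end{equation}

The spectrum has the stated form because $Y$ is negative definite on a hyperplane and has positive trace. For $\phi\in T$, let $s$ be the sum in Eq.~(\ref{SY}). The vector with components $w_0=s$ and $w_j=-\bar\phi_0\phi_j/\gamma_j$ is orthogonal to $\phi$. Hence $s^2-|\phi_0|^2s=\ev Yw\leq0$, which proves (a).

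For (b), note that $-Y$ is positive definite on $\psi^\perp$, where its trace is less than $\alpha=\ev Y\psi$. Take a $(d-2)$-dimensional subspace $V$ orthogonal to $\psi$ and $Y\psi$. Let $N$ be the compression of $-Y/\alpha$ to $V$, with eigenvectors $v_j$ and eigenvalues $\omega_j$. For $v\in V$, the vector $\ip\phi\psi v-\ip\phi v\psi$ is orthogonal to $\phi$. Evaluating $Y$ on it gives $|\ip\phi v|^2\leq|\ip\psi\phi|^2\ev Nv$. The choice $v=\sum_j\ip{v_j}\phi v_j/\omega_j$ yields Eq.~(\ref{ell}) and completes the proof.\\

We also need some standard facts. Let $\sigma$ be the uniform measure on the states of $\mathbb C^d$. Any $m<d$ coordinates of a uniform unit vector have density $\binom{d-1}m(1-\|z\|^2)^{d-1-m}$ relative to the uniform distribution on the unit ball of $\mathbb C^m$. With the arithmetic-geometric mean inequality, this gives
\begin{equation}\label{vol}
\sigma\Big\{\sum_{j=1}^m\frac{|\phi_j|^2}{c_j}\leq1\Big\}\leq\binom{d-1}m\Big(\frac1m\sum_jc_j\Big)^m .
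\end{equation}
The case $m=d-1$ of the density shows that the ball $\mathcal B(\psi,r)=\{\phi:D(\psi,\phi)\leq r\}$ has measure $r^{2(d-1)}$ for $r\leq1$. A uniform state in this ball can be written as
\begin{equation}\label{ball}
\sqrt{1-s^2}\,\psi+su,\qquad\|u\|=1,
\end{equation}
with $su$ uniform in the Euclidean ball of radius $r$ in $\psi^\perp$.

Finally, a condition $\ev B\phi\leq c$ defines a half-space in the variable $\ket\phi\bra\phi$. Intersections of at most four such half-spaces form a class of finite Vapnik-Chervonenkis dimension. By the uniform law of large numbers \cite{vc}, a long enough independent sample from any distribution of states has, with probability close to one, the following property: the frequency of every set in the class is within $\epsilon$ of its probability. We call such a finite list an \emph{$\epsilon$-sample}. When using one, we always let $\epsilon\to0$ at fixed $d$.

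\section{Born rule $\Rightarrow$ optimal overlap has exponent $d-1$}

The attainable overlap is governed by the parameter
\begin{equation}
\tau=\frac x{1+d(1-x)}.
\end{equation}
We also write $t=x/(1-x)$.\\

\textbf{Theorem-2:} \textit{For all $d\geq3$ and $0<x<1$,}
\begin{equation}
\Big(\frac\tau{2700}\Big)^{d-1}\leq W_2(d,x)\leq W_1(d,x)\leq(104\,\tau)^{d-1}.
\end{equation}
\textit{The upper bound holds even for basis models. For basis models of a qutrit, $W_1(3,x)\leq32x^2/(1-x)$.}\\

Since $Q_2(x)\geq x/2$, the last statement shows that every qutrit basis model has non-orthogonal pairs with arbitrarily small $L_2/Q_2$. This answers Branciard's question.

We begin with the upper bounds. Besides exclusion, we use one non-zero Born probability to bound the weight of a union of supports. Steps of this kind appear in Refs.~\cite{maroney,allen}, and Branciard suggested that non-zero probabilities might help for $d=3$.

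Fix $\psi$ and put $y=2x/(1+x)$. Choose a state $\chi$ with $|\ip\chi\psi|^2=1-y$, and let $F$ be an $\epsilon$-sample of the uniform distribution on $\chi^\perp$. The states in $\chi^\perp$ that have fidelity at least $x$ with $\psi$ have measure $(1-x/y)^{d-2}=[(1-x)/2]^{d-2}$.

In a basis containing $\chi$, the outcome $\chi$ has probability zero for every member of $F$ and probability $1-y$ for $\psi$. So $T_\lambda$ is non-empty with $\mu_\psi$-probability at most $y$. Moreover,
\begin{equation}\label{count}
\sum_{\phi\in F}L_1(\psi,\phi)=\int|T_\lambda|\,\mu_\psi\,d\lambda.
\end{equation}
Suppose that $|T|/|F|\leq M+O(\epsilon)$ for every $T\subseteq F$ such that no basis excludes $T\cup\{\psi\}$. Averaging over the members of $F$ with fidelity at least $x$ then gives
\begin{equation}\label{master}
W_1\leq yM\Big(\frac2{1-x}\Big)^{d-2}.
\end{equation}

A first value of $M$ comes from the criterion of Caves, Fuchs and Schack \cite{cfs}. It states that three states with pairwise fidelities $x_1,x_2,x_3$ are excluded by an orthonormal basis if $\sum_ix_i<1$ and $(1-\sum_ix_i)^2>4x_1x_2x_3$. These conditions hold if $x_1,x_2\leq y$ and $x_3\leq1-4y$. Any two members of $T$ therefore have $D^2<4y$, and we may take $M=(4y)^{d-2}$. Eq.~(\ref{master}) becomes
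\begin{equation}\label{small}
W_1\leq2x(16t)^{d-2}.
\end{equation}
For $d=3$ this is the qutrit bound. For $d=3,4,5$ it is at most $(16t)^{d-1}/8\leq(52t/d)^{d-1}$.

For $d\geq6$ we improve $M$. Put $n=d-1$, and take $\phi_1,\dots,\phi_n\in T$ with Gram determinant $G>0$. Together with $\psi$ they are linearly independent, with Gram determinant $(1-y)G$. By Lemma-1(b) they have a certificate, so Eq.~(\ref{ell}) applies. Complete the $v_j$ to an orthonormal basis of $\psi^\perp$ by a vector $v_0$. Hadamard's inequality for the $n\times n$ matrix $\ip{v_j}{\phi_i}$ gives
\begin{align}\label{gram}
(1-y)G&\leq n\prod_{j=1}^{n-1}\omega_j\ \prod_{j=1}^{n-1}\sum_i\frac{|\ip{v_j}{\phi_i}|^2}{\omega_j}\nonumber\\
&\leq\frac n{(n-1)^{n-1}}\Big(\frac{ny}{n-1}\Big)^{n-1}\leq e^3d\Big(\frac yd\Big)^{d-2}.
\end{align}
Here the row of $v_0$ contributes at most $n$, and the arithmetic-geometric mean inequality was applied to each product.

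Let $\rho$ be the average of $\ket\phi\bra\phi$ over $T$, as an operator on $\chi^\perp$. By the Cauchy-Binet formula, $n!\det\rho$ is the average of $G$ over $T^n$. If $\rho$ is singular, $T$ lies in a proper subspace and $|T|\leq\epsilon|F|$. Otherwise $\ev{\rho^{-1}}\phi$ has mean $d-1$ on $T$, so at least a fraction $1/d$ of $T$ satisfies $\ev{\rho^{-1}}\phi\leq d$. A Gaussian integral in polar coordinates shows that the uniform average of $\ev{\rho^{-1}}\phi^{-n}$ on $\chi^\perp$ is $\det\rho$. By Markov's inequality, the set $\{\ev{\rho^{-1}}\phi\leq d\}$ has measure at most $d^n\det\rho$. Hence $|T|/|F|\leq d^d\det\rho+d\epsilon$.

Using Eq.~(\ref{gram}) and $d^d/n!\leq de^{d-1}$, we may take $M=e^{d+2}d^2(y/d)^{d-2}/(1-y)$. Eq.~(\ref{master}) now gives, for $d\geq6$,
\begin{equation}
W_1\leq\tfrac12e^{d+2}d^3(4t/d)^{d-1}\leq(52t/d)^{d-1}.
\end{equation}
If $d(1-x)\geq1$, then $t/d\leq2\tau$ and the upper bound follows. Otherwise $\tau>1/3$ and the bound is trivial.

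We turn to the lower bound. Aaronson \emph{et al.} \cite{aaronson}, building on Lewis \emph{et al.} \cite{lewis}, let the states near two non-orthogonal vectors $a$ and $b$ share ontic states. We use this idea, with response functions that allow much larger neighbourhoods.\\

\textbf{Lemma-3:} \textit{Let $\varpi$ be a probability measure on pairs of states with $|\ip ab|\geq q>0$, invariant under $(a,b)\mapsto(Ua,Ub)$. For $r_1,r_2\in(0,1)$, put}
\begin{equation}\label{z1}
z=\tfrac12\big(q-(r_1+r_2)\sqrt d\big)_+^2 .
\end{equation}
\textit{If $r_1=r_2=r$, one may instead put}
\begin{equation}\label{z2}
z=\big(\sqrt{Q_2(q^2)}-r\sqrt d\big)_+^2 .
\end{equation}
\textit{If $z>0$, there is a model whose ontic states include the pairs $(a,b)$, on which $\mu_\psi$ has the $\varpi$-density}
\begin{equation}\label{dens}
\frac z3\left(\frac{\mathbf 1[a\in\mathcal B(\psi,r_1)]}{r_1^{2(d-1)}}+\frac{\mathbf 1[b\in\mathcal B(\psi,r_2)]}{r_2^{2(d-1)}}\right).
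\end{equation}

Every POVM is a coarse-graining of one with $E_k=w_k\ket{e_k}\bra{e_k}$, so it suffices to treat these. Note that $\sum_kw_k=d$. Put
\begin{align}
\alpha_k&=(|\ip{e_k}a|-r_1)_+,\qquad\beta_k=(|\ip{e_k}b|-r_2)_+,\nonumber\\
g_k&=w_k\min\{\alpha_k,\beta_k\}^2,\qquad\xi(k|a,b)=g_k\Big/\sum_lg_l .
\end{align}
We first check that $\sum_kg_k\geq z$. We have $\sum_kw_k|\ip{e_k}a\ip{e_k}b|\geq q$, while $\sum_kw_k|\ip{e_k}a|\leq\sqrt d$ and likewise for $b$. Therefore
\begin{equation}
q-(r_1+r_2)\sqrt d\leq\sum_kw_k\alpha_k\beta_k\leq\Big(2\sum_kg_k\Big)^{1/2}.
\end{equation}
The last step is the Cauchy-Schwarz inequality with $\sum_kw_k\max\{\alpha_k,\beta_k\}^2\leq2$. This covers Eq.~(\ref{z1}). For Eq.~(\ref{z2}), recall that measurement does not increase trace distance, so $\sum_kw_k\min\{|\ip{e_k}a|,|\ip{e_k}b|\}^2\geq Q_2(q^2)$. The claim then follows from Minkowski's inequality.

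The triangle inequality for angles between rays implies, for any states $e,a,\psi$,
\begin{equation}\label{lip}
\big||\ip ea|-|\ip e\psi|\big|\leq D(a,\psi).
\end{equation}
So $g_k\leq\ev{E_k}\psi$ wherever the density (\ref{dens}) is positive. Both marginals of $\varpi$ are uniform, so this density has total mass $2z/3<1$. It thus contributes at most $\frac23\ev{E_k}\psi$ to the probability of outcome $k$. Add one further ontic state for each $\psi$, carrying the remaining weight $1-2z/3$. Let its responses be the remaining probabilities divided by $1-2z/3$. They are non-negative and sum to one, which proves Lemma-3.

To apply the lemma, fix an interval $[x,x']$ of fidelities. Let $\mathcal P$ be the union of $\mathcal B(\psi,r_1)\times\mathcal B(\phi,r_2)$ over all pairs with fidelity in this interval. Let $P=(\sigma\times\sigma)(\mathcal P)$, and let $\varpi$ be $\sigma\times\sigma$ conditioned on $\mathcal P$. By Eq.~(\ref{lip}), we may take $q=\sqrt x-r_1-r_2$. Integrating over the product of the two balls, we find for all such pairs
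\begin{equation}\label{low}
L_1(\psi,\phi)\geq\frac{z\,r_2^{2(d-1)}}{3P}.
\end{equation}
The same bound holds for $L_2$ if $r_1=r_2$. The triangle inequality for $D$ and Eq.~(\ref{lip}) give, respectively,
\begin{align}
P&\leq(\sqrt{1-x}+r_1+r_2)^{2(d-1)},\label{P1}\\
P&\leq(d-1)(\sqrt{x'}+r_1+r_2)^2.\label{P2}
\end{align}

Take $r_1^2=r_2^2=x/64d$, so that Eq.~(\ref{z1}) gives $z\geq x/8$. If $x\geq1/2$, take $x'=1$. Then Eq.~(\ref{P1}) gives $P\leq(2x/d\tau)^{d-1}$. If $x<1/2$, take $x'=2x$. Then Eq.~(\ref{P2}) gives $P\leq3dx$, and $\tau\leq2x/d$. In both cases we obtain a model with
\begin{equation}
L_2\geq\frac1{72d}\Big(\frac\tau{128}\Big)^{d-1}
\end{equation}
for all fidelities in $[x,\min\{2x,1\}]$.

Now mix the models for $x_j=2^jx<1$, $j\geq0$, on disjoint ontic spaces and with weights at least $2^{-j-1}$. Since $\tau(x_j)\geq2^j\tau(x)$, all pairs of fidelity at least $x$ have $L_2\geq(\tau/128)^{d-1}/144d$. As $144d\leq21^{d-1}$, this completes the proof of Theorem-2.

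\section{Large dimension $\Rightarrow$ exponential separation of the two overlaps}

Theorem-2 does not distinguish $W_1$ from $W_2$. The difference lies in the constant in the base.\\

\textbf{Theorem-3:} \textit{For every $0<x<1$ and $i=1,2$,}
\begin{equation}
\lim_{d\to\infty}d\,W_i(d,x)^{1/d}=\frac{Q_i(x)}{1-x}.
\end{equation}
\textit{In particular, $W_1/W_2=(1+\sqrt{1-x})^{d+o(d)}$.}\\

For the lower bounds, fix $\delta\in(0,1)$ and use Eqs.~(\ref{low}) and (\ref{P1}) with $x'=1$. For $i=1$, take $r_1=\frac\delta2\sqrt{x/d}$ and $r_2=(1-\delta)\sqrt{x/d}$ in Eq.~(\ref{z1}). For $i=2$, take $r=(1-\delta)\sqrt{Q_2(x)/d}$ in Eq.~(\ref{z2}). In both cases $z$ has a positive limit, so $\liminf dW_i^{1/d}\geq(1-\delta)^2Q_i/(1-x)$. Now let $\delta\to0$.

For the upper bound on $W_1$, take an $\epsilon$-sample of the states $\sqrt x\,\psi+\sqrt{1-x}\,u$, with $u$ a uniform unit vector in $\psi^\perp$. For $\mu_\psi$-almost every $\lambda$, the set $T_\lambda\cup\{\psi\}$ has a certificate by Lemma-1(a). By Eq.~(\ref{ell}), the members of $T_\lambda$ satisfy $\sum_j|\ip{v_j}u|^2/\omega_j\leq t$. Eq.~(\ref{vol}) in dimension $d-1$, together with Eq.~(\ref{count}), gives
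\begin{equation}
W_1(d,x)\leq\Big(\frac x{(d-2)(1-x)}\Big)^{d-2}.
\end{equation}
This has the required limit.

For $W_2$ we must use the symmetry of $L_2$, which lets us choose the member from which each pair is counted.\\

\textbf{Lemma-4:} \textit{Write $\psi\sim\phi$ if the fidelity lies in a given closed interval, and let $P_0=\sigma\{\phi:\phi\sim\psi\}>0$. Suppose that for every $Y$ as in Lemma-2(a) there is a Hermitian $B$ such that, for all $\psi\in S_Y$,}
\begin{equation}\label{orient}
\sigma\{\phi\in S_Y:\phi\sim\psi,\ \ev B\phi\leq\ev B\psi\}\leq M.
\end{equation}
\textit{Then every model has $\inf_{\psi\sim\phi}L_2(\psi,\phi)\leq2M/P_0$.}\\

Let $F$ be an $\epsilon$-sample of $\sigma$. For $T\subseteq F$, let $E(T)$ be the number of ordered pairs $\psi\sim\phi$ in $T$. As in Ref.~\cite{srml}, we slice the densities into layers $T_{\lambda,h}=\{\phi\in F:\mu_\phi(\lambda)>h\}$ with $h>0$. Then
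\begin{align}
\iint|T_{\lambda,h}|\,dh\,d\lambda&=|F|,\nonumber\\
\iint E(T_{\lambda,h})\,dh\,d\lambda&=\sum_{\psi\sim\phi\text{ in }F}L_2(\psi,\phi).
\end{align}
Almost every layer $T$ lies in some $S_Y$. Counting each pair from its member with the larger expectation of $B$ gives $E(T)\leq2(M+\epsilon)|F||T|$. The sum is thus at most $2(M+\epsilon)|F|^2$. It has at least $(P_0-\epsilon)|F|^2$ terms, which proves Lemma-4.

We apply it to the interval $[x,x+\delta]$, for which $P_0=(1-x)^{d-1}-(1-x-\delta)^{d-1}$. Put $k=\lceil\sqrt d\,\rceil$. In the eigenbasis of $Y$, let a prime denote truncation to the coordinates $0,\dots,k-1$, and define
\begin{equation}
B=\sum_{j\geq k}\frac{\ket j\bra j}{\gamma_j},\qquad R(\phi)=|\phi_0|^2-\sum_{j=1}^{k-1}\frac{|\phi_j|^2}{\gamma_j}.
\end{equation}
The number $\theta=\sum_{j\geq k}\gamma_j$ is less than $\Tr Y'$, and $\gamma_j<1/k$ for $j\geq k$. Every $\phi\in S_Y$ therefore satisfies $\ev B\phi\leq R(\phi)\leq1$ and $\|\phi-\phi'\|^2\leq1/k$.

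If $R(\phi)>0$, then
\begin{equation}\label{rcs}
Y'\leq\ket{\phi'}\bra{\phi'}/R(\phi).
\end{equation}
To see this, work in the first $k$ coordinates and put $v=(Y')^{-1}\phi'$, so that $\ev{Y'}v=\ip{\phi'}v=R(\phi)$. Any vector is $cv+w$ with $w\perp\phi'=Y'v$. Since $Y'$ has only one positive eigenvalue, $\ev{Y'}w\leq0$. The expectation of $Y'$ in $cv+w$ is thus at most $|c|^2R(\phi)$, which is Eq.~(\ref{rcs}).

Now let $\psi\sim\phi$ lie in $S_Y$, and put $R=\min\{R(\psi),R(\phi)\}$. The projector $\Pi$ on the positive part of $\ket\phi\bra\phi-\ket\psi\bra\psi$ satisfies $\|\Pi\psi\|^2+\|(1-\Pi)\phi\|^2\leq Q_2(x+\delta)$. If $R>0$, we split $\Tr Y'$ with $\Pi$ and $1-\Pi$ and apply Eq.~(\ref{rcs}) to the two parts. This gives
\begin{align}
\theta R&\leq\|\Pi\psi'\|^2+\|(1-\Pi)\phi'\|^2\nonumber\\
&\leq\big(\sqrt{Q_2(x+\delta)}+\sqrt{2/k}\big)^2=:K,
\end{align}
and $\theta R\leq K$ is trivial if $R=0$. So the smaller of the two expectations of $B$ is at most $K/\theta$. The set in Eq.~(\ref{orient}) is thus contained in $\{\ev B\phi\leq K/\theta\}$. By Eq.~(\ref{vol}), we may take
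\begin{equation}
M=\binom{d-1}{k-1}\Big(\frac K{d-k}\Big)^{d-k}.
\end{equation}
As $d\to\infty$, we have $dM^{1/d}\to Q_2(x+\delta)$ and $P_0^{1/d}\to1-x$. Letting $\delta\to0$ proves Theorem-3.

\section{Distance $\gg1/d$ $\iff$ vanishing overlap}

Theorem-2 gives no upper bound for states closer than about $1/\sqrt d$. Lemma-4 reaches well below this scale. Let
\begin{equation}
\Gamma_d=\inf_{\rm models}\ \sup_{\psi,\phi}\,(Q_2-L_2)
\end{equation}
be the amount of indistinguishability that every model must leave unexplained.\\

\textbf{Theorem-4:} \textit{For a sequence of distances $D_d\in(0,1)$, one has $W_2(d,1-D_d^2)\to0$ if and only if $dD_d\to\infty$. Moreover,}
\begin{equation}
\Gamma_d=1-(2+o(1))\frac{\sqrt{\ln d}}d.
\end{equation}

Note that $1-\Gamma_d$ is the supremum over models of $\inf_{\psi,\phi}(D+L_2)$. Fix $\delta\in(0,1/2)$ and let $d$ be large. For the upper bound on the overlap, apply Lemma-4 to the pairs at distance at most $D$, with
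\begin{equation}
B=\sum_{j\geq1}(\gamma_j+\delta/d)^{-1/2}\ket j\bra j .
\end{equation}
Then $\|B\|\leq\sqrt{d/\delta}$, and convexity gives $\Tr B\geq(d-1)^{3/2}/\sqrt{1+\delta}$. For $\psi\in S_Y$ we have $\|B\psi\|\leq1$. Put $C=B-\ev B\psi$, so that $C\psi\perp\psi$ and $\|C\psi\|\leq1$. For $\phi$ uniform in $\mathcal B(\psi,D)$, written as in Eq.~(\ref{ball}),
\begin{equation}\label{step}
\ev C\phi=2s\sqrt{1-s^2}\,\re\ip{C\psi}u+s^2\ev Cu.
\end{equation}
We must bound the probability that this is non-positive.

We use two facts about a uniform unit vector in $\mathbb R^m$ \cite{ball,ledoux}. A given coordinate exceeds $h\geq0$ with probability at most $e^{-mh^2/2}$. A $1$-Lipschitz function deviates from its mean by more than $h$ with probability at most $2e^{-cmh^2}$, where $c>0$ is universal.

The function $\ev Cu/\sqrt d$ has Lipschitz constant at most $2/\sqrt\delta$ and mean at least $1-\delta/2-o(1)$. So, outside an event of probability $e^{-c_\delta d}$ with $c_\delta>0$, we have both $\ev Cu\geq(1-\delta)\sqrt d$ and $s\geq(1-\delta)D$. Eq.~(\ref{step}) can then be non-positive only if $\re\ip{C\psi}u\leq-(1-\delta)^2D\sqrt d/2$. With $m=2d-2$, Lemma-4 gives
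\begin{equation}
W_2(d,1-D^2)\leq2e^{-(1-\delta)^4d(d-1)D^2/4}+2e^{-c_\delta d}.
\end{equation}
This tends to zero if $dD\to\infty$. At $D=2(1-\delta)^{-3}\sqrt{\ln d}/d$ it is $o(1/d)$, so that $1-\Gamma_d\leq D+o(1/d)$.

For the converse, use Lemma-3 with $a=b$ uniform, $q=1$ and $r=(1-\delta)/\sqrt d$. Eq.~(\ref{z2}) gives $z=\delta^2$. Each $\mu_\psi$ then contains the uniform distribution on $\mathcal B(\psi,r)$ with weight $2\delta^2/3$.

Write $\phi=\sqrt{1-D^2}\,\psi+Dv$ with a unit vector $v\perp\psi$, and write $a\in\mathcal B(\psi,r)$ as in Eq.~(\ref{ball}). Then $|\ip\phi a|\geq|\ip\psi a|$, and hence $a\in\mathcal B(\phi,r)$, whenever
\begin{equation}
\zeta:=\frac{\re\ip v{su}}r\geq h:=\frac D{r(1+\sqrt{1-D^2})}.
\end{equation}
The variable $\zeta$ is a coordinate of a uniform point in the unit ball of $\mathbb R^{2d-2}$. Its density is at least $\frac13\sqrt d\,(1-\zeta^2)^d$ on $[-1,1]$. Integrating over $[h,h+d^{-1/2}]$ yields
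\begin{equation}
L_2(\psi,\phi)\geq\frac{2\delta^2}9\big(1-(h+d^{-1/2})^2\big)_+^d.
\end{equation}
This stays bounded away from zero when $dD$ is bounded, which proves the first statement. For $D\leq2(1-2\delta)\sqrt{\ln d}/d$ it is at least $d^{-(1-\delta)^2-o(1)}$, which exceeds $2\sqrt{\ln d}/d$. Every pair therefore has $D+L_2\geq2(1-2\delta)\sqrt{\ln d}/d$ in this model. Letting $\delta\to0$ proves Theorem-4.

Ref.~\cite{srml} works with families in which \emph{all} pairs are close, and with the mean of $L_2$ over the family. Under that restriction the optimal rate is $1-\Theta(d^{-1/2})$ instead. To see this, note that the squared moduli of a uniform state are proportional to independent exponential variables. Concavity of $\ln[\gamma/(1+\gamma)]$ then gives
\begin{equation}\label{cap}
\sigma(S_Y)=\prod_j\frac{\gamma_j}{1+\gamma_j}\leq d^{1-d}.
\end{equation}
By Eq.~(\ref{count}), an $\epsilon$-sample of a ball of radius $2/\sqrt d$ thus has mean overlap at most $4^{1-d}+\epsilon$. Conversely, suppose that a family has diameter at most $r=1/(2\sqrt d)$, and let $a$ be a member. The proof of Lemma-3 gives $\xi(k|a,a)\leq4\ev{E_k}\psi$ for every member $\psi$. All members can therefore give weight $1/4$ to the single ontic state $(a,a)$.

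\section{Summary and discussion}

We have shown that the two definitions of maximal $\psi$-epistemicity differ both logically and quantitatively. For a qubit neither implies the other, although each implies KS non-contextuality. For $d\geq3$ both optimal overlaps vanish as $x^{d-1}$ near orthogonality. In large dimension they are $[Q_i/(d(1-x))]^de^{o(d)}$, so each is governed by its own quantum counterpart. A constant overlap $L_2$ can be maintained for all pairs up to distance of order $1/d$, and no further. The upper bounds use neither preparation independence \cite{pbr} nor any assumption about transformations.

Pan also proposed comparing the degree of $\psi$-epistemicity with a degree of preparation contextuality. All our constructions assign one distribution to each pure state, so pure-state contextuality is not needed to attain any of the rates above. Mixed-state contextuality, in contrast, must be almost complete. The equal mixtures of two orthonormal bases $\{\psi_i\}$ and $\{\phi_j\}$ prepare the same density matrix, and their epistemic states have overlap at most $d^{-1}\sum_{i,j}L_1(\psi_i,\phi_j)$. Draw enough random bases $\{\phi_j\}$ that, for each $j$, the $j$-th vectors form an $\epsilon$-sample. By Eqs.~(\ref{count}) and (\ref{cap}), one of these bases gives an overlap of at most $d^{2-d}+d\epsilon$. Preparation non-contextuality would require the value one.

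Several questions remain. The constants in Theorem-2 have not been optimized. The upper bounds in Theorems 3 and 4 use general POVMs, and we do not know whether basis models obey the same constants. Finally, all our bounds assume the exact Born rule. An experimental test, for which the qutrit bound (\ref{small}) is the natural candidate, would need a noise-tolerant version.

\end{document}
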